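\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Zig}{\bar{\mathsf Z}}
\newcommand{\Cen}{\mathcal Z}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\za}{\mathsf a}
\newcommand{\zc}{\mathsf c}
\newcommand{\ze}{\mathsf e}
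\newcommand{\g}{\mathfrak g}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}

\begin{document}

\title[Derivations and gradings]{{\bf Derivations and Gradings of Blocks of Symmetric Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blocks of symmetric groups and of their Hecke algebras are derived equivalent to zigzag Schur algebras. We deduce that their first Hochschild cohomology is a solvable Lie algebra and that, except for symmetric groups in characteristic $2$, the Khovanov--Lauda--Rouquier grading is essentially their only grading. For symmetric groups we give a basis of this Lie algebra and a formula for its bracket in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n(q)$ be the Hecke algebra of the symmetric group $\Si_n$ over an algebraically closed field $\F$ of characteristic $p\geq 0$. Assume that $1+q+\dots+q^{e-1}=0$ for some $e\geq2$, and take $e$ minimal. The main case is $q=1$, where $H_n(q)=\F\Si_n$ and $e=p$. A block $B$ of $H_n(q)$ is labeled by an $e$-core and a weight $d\geq0$.

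Rouquier \cite{R1} and Turner \cite{T} expected these blocks to carry interesting gradings. A grading was found in \cite{BK1,R2} by identifying $B$ with a cyclotomic Khovanov--Lauda--Rouquier (KLR) algebra. With its help, Evseev and Kleshchev \cite{EK2} proved that RoCK blocks are Morita equivalent to {\em zigzag Schur algebras}. By \cite{CR}, every block is then derived equivalent to one of these algebras. Their quasi-hereditary relatives were constructed in \cite{KM3}, and Kleshchev and Weinschelbaum \cite{KW} showed that these are Ringel self-dual.

The purpose of such a local description is to reveal structure shared by all blocks. Here we use it to study the continuous symmetries of $B$: the identity component $\Out^0(B)$ of the outer automorphism group, which governs the gradings of $B$, and the Lie algebra $\HH^1(B)$ of outer derivations. For symmetric groups the dimension of $\HH^1$ was computed in \cite{BR,BKL}. Solvability of $\HH^1$ is known under restrictions on the Ext-quiver or on the representation type \cite{LR,ER}. Whether $\HH^1(\F\Si_n)$ is always solvable is recorded as an open question by Linckelmann and Wang \cite{LW}. We answer this question, and we show that the KLR grading can be recovered from the ungraded algebra.

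Let $k(e,j)$ be the number of $e$-multipartitions of $j$.

\vspace{2mm}
\noindent
{\bf Main Theorem.}
{\em
Let $B$ be a block of $H_n(q)$ of weight $d\geq1$.
\begin{enumerate}
\item[{\rm (i)}] The Lie algebra $\HH^1(B)$ is solvable.
\item[{\rm (ii)}] Unless $e=p=2$, we have $\Out^0(B)\cong U\rtimes\Gm$ with $U$ unipotent, and every $\Z$-grading of $B$ is equivalent to a multiple of the KLR grading.
\item[{\rm (iii)}] If $q=1$ and $p>2$, then the automorphism group scheme of $B$ is smooth, and
$\dim\Out^0(B)=\dim\HH^1(B)=\sum_{j=0}^{d-1}k(p,j).$
\end{enumerate}
}
\vspace{2mm}

Equivalence of gradings allows automorphisms and degree shifts of projective modules, see \S\ref{SSOut}. One consequence of (ii) is that the basic algebra of $B$ admits a positive grading exactly when the decomposition matrix of $B$ is the same as in characteristic zero (Corollary~\ref{CJames}).

For symmetric groups we write down all outer derivations. Let $s_i=(i,i+1)$, and let $x_i=\sum_{j<i}(j,i)$ be the Jucys--Murphy elements. Put
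$$
\begin{array}{lll}
f_N:=(x^p-x)^{N/p},&N=p,2p,3p,\dots,&\text{if }p>2,\\[1mm]
f_N:=x^N,&N=1,2,3,\dots,&\text{if }p=2.
\end{array}
$$
The $f_N$ span a Lie algebra $\mathfrak w$ under $[f,g]=fg'-gf'$, isomorphic to the non-negative half of the Witt algebra. Let $\bar N$ be the least multiple of $p$ with $\bar N\geq N$. For a partition $\nu$ of $m\leq n$, let $K_\nu\in\F\Si_n$ be the sum of all permutations of cycle type $\nu\cup(1^{n-m})$.

\vspace{2mm}
\noindent
{\bf Basis Theorem.}
{\em
Let $p>0$. There is a Lie algebra homomorphism $\mathfrak w\to\Der(\F\Si_n)$, $f\mapsto D_f$, such that $D_f(x_i)=f(x_i)$ and
$$
D_f(s_i)=
\begin{cases}
\dfrac{f(x_i)-f(x_{i+1})}{(x_i-x_{i+1})(x_i-x_{i+1}+1)}\,(1-s_i)&\text{if }p>2,\\[4mm]
\dfrac{f(x_i)-f(x_{i+1})}{x_i-x_{i+1}}\,s_i&\text{if }p=2,
\end{cases}
$$
where the fractions are polynomials in $x_i,x_{i+1}$. The classes of the derivations $K_\nu D_{f_N}$, with $\bar N\leq n$ and $\nu\vdash n-\bar N$, form a basis of $\HH^1(\F\Si_n)$.
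}
\vspace{2mm}

The bracket is given by (\ref{EBracket}). The idea of letting vector fields act on polynomial generators comes from the actions of $\mathfrak{sl}_2$ and of the Witt algebra on KLR algebras \cite{EQ,GL}. What is new is that, together with the center, such derivations exhaust $\HH^1$. We do not determine the component group of $\Out(B)$, and we do not classify the gradings when $e=p=2$.

Section~\ref{SPrelim} collects general facts on derivations, gradings and blocks. The Basis Theorem is proved in Section~\ref{SWitt}. In Section~\ref{SWreath} we find the outer derivations of non-positive degree of wreath products of zigzag algebras. In Section~\ref{SSchur} we transfer this information to zigzag Schur algebras and prove the Main Theorem.

\section{Preliminaries}\label{SPrelim}

\subsection{General notation}
In this section $\La$ is a finite dimensional $\F$-algebra. Its center is $\Cen(\La)$. All gradings are $\Z$-gradings. For a graded space $V=\bigoplus_m V_m$, we put $\dim_tV:=\sum_m(\dim V_m)t^m$, and $V\langle m\rangle$ denotes $V$ with all degrees raised by $m$. A grading of $\La$ is {\em positive} if $\La_m=0$ for $m<0$ and $\La_0$ is semisimple. The number of partitions of $n$ is $P(n)$, with $P(n)=0$ for $n<0$.

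\subsection{Derivations}
We identify $\HH^1(\La)$ with the Lie algebra $\Der(\La)/\ad\La$. It is a $\Cen(\La)$-module, and it is graded if $\La$ is.

If $1=\sum_i\xi_i$ is a sum of orthogonal idempotents and $D\in\Der(\La)$, then $D-\ad\big(\sum_iD(\xi_i)\xi_i\big)$ kills every $\xi_i$. So, given an idempotent $\xi$, we can represent any class by a derivation killing $\xi$ and restrict it to $\xi\La\xi$. If $\ad x$ kills $\xi$, then its restriction is $\ad(\xi x\xi)$. We obtain a Lie algebra homomorphism
\begin{equation}\label{ERho}
\rho_\xi:\HH^1(\La)\to\HH^1(\xi\La\xi).
\end{equation}
It preserves degrees when $\La$ is graded and $\xi\in\La_0$.

\begin{Lemma}\label{LDouble}
Suppose that the natural map $\La\to\End_{\xi\La\xi}(\La\xi)$ is bijective. If $D\in\Der(\La)$ vanishes on $\xi\La\xi$, then $D=\ad x$ for some $x$ with $x\xi=\xi x=0$. In particular, $\rho_\xi$ is injective.
\end{Lemma}
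\begin{proof}
The restriction of $D$ to $\La\xi$ is right $\xi\La\xi$-linear, so it is left multiplication by some $x\in\La$. We have $x\xi=D(\xi)=0$. Also $\xi xy\xi=D(\xi y\xi)=0$ for all $y$, whence $\xi x=0$. Thus $D':=D-\ad x$ kills $\La\xi$. Then $D'(y)\La\xi=0$ for all $y$, and so $D'=0$.
\end{proof}

\begin{Lemma}\label{LSolv}
Let $\g$ be a finite dimensional graded Lie algebra with $\g_0$ solvable. Suppose that $\g_{<0}$ is either zero or spanned by an element $f$ with $(\ad f)^2=0$. Then $\g$ is solvable.
\end{Lemma}
\begin{proof}
The subalgebra $\mathfrak p:=\g_{\geq0}$ is solvable, since $\g_{>0}$ is a nilpotent ideal of it. In the second case put $\mathfrak i:=\{x\in\mathfrak p\mid[f,x]\in\mathfrak p\}$. Then $[\g,\mathfrak i]\subseteq\mathfrak p$. For $x\in\mathfrak i$ and $y\in\mathfrak p$ we have
$$[f,[y,x]]=[[f,y],x]+[y,[f,x]]\in\mathfrak p\qquad\text{and}\qquad[f,[f,x]]=0.$$
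Hence $\mathfrak i$ is a solvable ideal of $\g$. Its codimension is at most $2$, and Lie algebras of dimension at most $2$ are solvable.
\end{proof}

\subsection{Outer automorphisms and gradings}\label{SSOut}
We regard $\Aut(\La)$ and $\Out(\La)=\Aut(\La)/\Inn(\La)$ as reduced algebraic groups. The group $\Inn(\La)$ has dimension $\dim\La-\dim\Cen(\La)$ and Lie algebra $\ad\La$. So the Lie algebra of $\Out^0(\La)$ embeds in $\HH^1(\La)$. The automorphism group {\em scheme} of $\La$ has tangent space $\Der(\La)$, so it is smooth if and only if $\dim\Out^0(\La)=\dim\HH^1(\La)$.

A grading of $\La$ is the same as a cocharacter $\kappa:\Gm\to\Aut(\La)$. We call it {\em inner} if $\kappa(\Gm)\subseteq\Inn(\La)$.

\begin{Lemma}\label{LOut}
Let $\La$ have a non-inner grading such that $\HH^1(\La)_{<0}=0$ and $\dim\HH^1(\La)_0\leq1$. Then $\Out^0(\La)\cong U\rtimes\Gm$ with $U$ unipotent.
\end{Lemma}
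\begin{proof}
The grading gives a non-trivial cocharacter $\kappa$ of $O:=\Out^0(\La)$ with no negative weights on the Lie algebra of $O$. By \cite[Proposition 2.1.8]{CGP}, $O=U\rtimes C$, where $U$ is unipotent and $C$ is the centralizer of $\kappa$. The group $C$ is connected and its Lie algebra is the zero weight space. Hence $\dim C\leq1$ and $C=\kappa(\Gm)$.
\end{proof}

Let $\La=\bigoplus_m\La_m$ be graded. A second grading of $\La$ is {\em equivalent to a multiple} of the first if there are $\varphi\in\Aut(\La)$, orthogonal idempotents $\xi_i\in\La_0$ with sum $1$, and rational numbers $s,n_i$, such that $\varphi(\xi_i\La_m\xi_j)$ lies in degree $sm+n_i-n_j$ of the second grading for all $i,j,m$. The next lemma is a standard use of conjugacy of tori, cf. \cite{R1}.

\begin{Lemma}\label{LUnique}
Let $\La$ be indecomposable with a non-inner grading $\kappa$. If the maximal tori of $\Out^0(\La)$ are one-dimensional, then every grading $\pi$ of $\La$ is equivalent to a multiple of $\kappa$.
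\end{Lemma}
\begin{proof}
After conjugating $\pi$, we may assume that $\pi$ and $\kappa$ take values in the same maximal torus of $\Aut(\La)$. Then $\pi^a\kappa^{-b}$ takes values in $\Inn(\La)$ for some integers $a>0$ and $b$. Replacing $(a,b)$ by a multiple, we can lift it to a cocharacter $u$ of $\La^\times$. Write $u(t)=\sum_it^{m_i}\xi_i$ with distinct integers $m_i$ and non-zero orthogonal idempotents $\xi_i$.

For $c\in\F^\times$, the cocharacter $\kappa(c)\circ u$ is another lift. Since $\Cen(\La)$ is local, it equals $t^ku(t)$ for some $k\in\Z$. It has the same finite set of exponents as $u$, so $k=0$. Thus all $\xi_i$ lie in $\La_0$, and $\xi_i\La_m\xi_j$ has $\pi$-degree $(bm+m_i-m_j)/a$.
\end{proof}

\begin{Theorem}\label{TDerived}{\rm \cite{Ke,HS,R1}}
Derived equivalent finite dimensional $\F$-algebras have isomorphic centers, isomorphic Lie algebras $\HH^1$, and isomorphic algebraic groups $\Out^0$.
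\end{Theorem}

\subsection{Graded blocks}\label{SSBlocks}
Let $B$ be a block of $H_n(q)$ of weight $d\geq1$ with its KLR grading. By \cite[\S6]{HM}, $B$ has a symmetrizing form which is homogeneous of degree $-2d$. Inner automorphisms act trivially on $B/[B,B]$, which is non-zero in degree $2d$. So the KLR grading is not inner. The same holds for any algebra graded Morita equivalent to $B$.

Let $d_{\la\mu}(t)\in\Z_{\geq0}[t,t^{-1}]$ be the graded decomposition numbers of $B$, so $d_{\mu\mu}(t)=1$. Let $d^0_{\la\mu}(t)$ be those of the corresponding block at a complex primitive $e$th root of unity. By \cite[\S2]{HM}, the graded Cartan invariants of $B$ are $c_{\mu\nu}(t)=\sum_\la d_{\la\mu}(t)d_{\la\nu}(t)$. By \cite[\S5]{BK2}, we have $d^0_{\la\mu}(t)\in t\Z_{\geq0}[t]$ for $\la\neq\mu$, and
\begin{equation}\label{EAdj}
d_{\la\mu}(t)=\sum_\nu d^0_{\la\nu}(t)a_{\nu\mu}(t),\qquad a_{\nu\mu}(t)=a_{\nu\mu}(t^{-1})\in\Z_{\geq0}[t,t^{-1}],\quad a_{\mu\mu}(t)=1.
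\end{equation}

\section{The Witt algebra and symmetric groups}\label{SWitt}

Throughout the section, $p>0$.

\subsection{The derivations $D_f$}
Let $\mathscr H_n$ be the degenerate affine Hecke algebra. It is generated by $\F\Si_n$ and $\F[x_1,\dots,x_n]$, with $s_ix_i=x_{i+1}s_i-1$ and $s_ix_j=x_js_i$ for $j\neq i,i+1$. Its quotient by the ideal generated by $x_1$ is $\F\Si_n$, and the $x_i$ map to the Jucys--Murphy elements.

Let $\si_i$ be the simple transpositions in the skew group algebra $\mathscr K:=\F(x_1,\dots,x_n)\rtimes\Si_n$, and put $u_i:=x_i-x_{i+1}$. We use the standard embedding $\mathscr H_n\subseteq\mathscr K$ given by
$$
s_i-1=\frac{u_i+1}{u_i}\,(\si_i-1).
$$
For $f\in\mathfrak w$, let $X_f:=\sum_if(x_i)\,\partial/\partial x_i$. This vector field is $\Si_n$-invariant, and $[X_f,X_g]=X_{[f,g]}$.

\begin{Proposition}\label{PWitt}
The formulas in the Basis Theorem define a Lie algebra homomorphism $\mathfrak w\to\Der(\F\Si_n)$.
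\end{Proposition}
\begin{proof}
Put $\omega_f(x,y):=0$ if $p>2$, and $\omega_f(x,y):=(f(x)-f(y))/(x-y+1)$ if $p=2$. In both cases $\omega_f(x,y)+\omega_f(y,x)=0$. Extend $X_f$ to $\mathscr K$ by
$$D_f(\si_i):=\omega_f(x_i,x_{i+1})\si_i.$$
This respects $\si_i^2=1$ by antisymmetry, and it respects the commutation relations because $X_f$ is invariant. On both sides of the braid relation it acts as multiplication by $\sum_{i\leq a<b\leq i+2}\omega_f(x_a,x_b)$. So $D_f$ is a derivation of $\mathscr K$. If $p=2$, then $\omega_f(x_i,x_{i+1})$ is the logarithmic derivative of $u_i+1$ along $X_f$. Hence $[D_f,D_g]=D_{[f,g]}$ for all $p$.

If $p>2$, we get
$$
D_f(s_i)=-\frac{X_f(u_i)}{u_i^2}(\si_i-1)=\frac{X_f(u_i)}{u_i(u_i+1)}(1-s_i).
$$
As $f$ is a polynomial in $x^p-x$, the polynomial $X_f(u_i)=f(x_i)-f(x_{i+1})$ is divisible by $u_i^p-u_i$, hence by $u_i(u_i+1)$. If $p=2$, we get
$$
D_f(s_i)=\frac{X_f(u_i)}{u_i^2}(\si_i+1)+\frac{X_f(u_i)}{u_i}\si_i=\frac{X_f(u_i)}{u_i}\,s_i.
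$$
Thus $D_f$ preserves $\mathscr H_n$. Since $f(0)=0$, it also preserves the ideal generated by $x_1$.
\end{proof}

The center of $\F\Si_n$ consists of the symmetric polynomials in the Jucys--Murphy elements \cite{Mu}. For two such polynomials $z,z'$ we have
\begin{equation}\label{EBracket}
[zD_f,z'D_g]=zX_f(z')D_g-z'X_g(z)D_f+zz'D_{fg'-gf'}.
\end{equation}

\subsection{Leading terms}
For $w\in\Si_n$, define the {\em length} $|w|$ to be $n$ minus the number of orbits of $w$. A product of $a$ transpositions has length at most $a$. Equality holds exactly when the transpositions are the edges of a forest, and then the orbits of the product are the components of the forest. We use two consequences.
\begin{enumerate}
\item[(a)] If $|vw|=|v|+|w|$, then each orbit of $w$ lies in an orbit of $vw$.
\item[(b)] The terms of length $a$ in $x_k^a$ are the $(a+1)$-cycles of $\Si_k$ passing through $k$, each with coefficient $1$.
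\end{enumerate}

Fix one of the polynomials $f_N$, with $M:=\bar N\leq n$. Let $c_M:=s_1s_2\cdots s_{M-1}$. Put $g_N:=c_M^{-1}$ if $N=M$. Otherwise $p=2$ and $N=M-1$, and we put $g_N:=c_M^{-2}$. In both cases $|g_N|=N-1$.

\begin{Lemma}\label{LLead}
Let $D=D_{f_N}$. For $m\leq n$ and $w\in\Si_m$, the element $D(w)w^{-1}$ is a linear combination of permutations in $\Si_m$ of length at most $N-1$. The coefficient of $g_N$ in $D(c_M)c_M^{-1}$ is $1$.
\end{Lemma}
\begin{proof}
The first statement is clear for $w=s_i$. It follows in general from $D(vw)(vw)^{-1}=D(v)v^{-1}+v\,D(w)w^{-1}v^{-1}$. This identity also gives
$$
D(c_M)c_M^{-1}=\sum_{i=1}^{M-1}c_i\,D(s_i)s_i\,c_i^{-1},
$$
where $c_i:=s_1\cdots s_{i-1}$. If $N=1$, the sum is $1=g_N$. Let $N>1$. Then $g_N$ moves $M$, so only the term $i=M-1$ contributes. Put $s:=s_{M-1}$ and
$$\gamma:=c_{M-1}^{-1}c_M^{-1}c_{M-1}=c_{M-1}^{-1}s.$$
This is an $M$-cycle sending $M-1$ to $M$. We need the coefficient in $D(s)s$ of $\gamma$ if $N=M$, and of $\gamma^2$ if $N=M-1$.

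Suppose $p>2$. Then $D(s)s=hs-h$, where $h$ is a polynomial in $x_{M-1},x_M$ of degree $M-2$ in which $x_{M-1}^{M-2}$ has coefficient $1$. As $|\gamma|=M-1$, we need the coefficient of $c_{M-1}^{-1}$ in $h$. This permutation has length $M-2$ and fixes $M$. By the forest criterion, only the monomial $x_{M-1}^{M-2}$ contributes, and it contributes $1$ by (b).

Suppose $p=2$. Then $D(s)s=\sum_{a+b=N-1}x_{M-1}^ax_M^b$. By (b), we must count factorizations $\alpha\beta$ in which $\alpha$ is a cycle on a set $I$ containing $M-1$ but not $M$, $\beta$ is a cycle on a set $I'$ containing $M$, and $|\alpha|+|\beta|=N-1$. Here $1$-cycles are allowed. The forest criterion gives $|I\cap I'|\leq1$.

If $\alpha\beta=\gamma$, then $I$ and $I'$ meet, and $I$ is an interval in the cyclic order of $\gamma$. Each such interval gives exactly one factorization. Since $M-1$ and $M$ are adjacent in $\gamma$, there is one admissible interval of each size $1,\dots,M-1$. So the coefficient is $M-1$, which is odd.

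The permutation $\gamma^2$ has two cycles on $\{1,\dots,M\}$, one containing $M-1$ and the other containing $M$. If $\alpha\beta=\gamma^2$, then $I$ and $I'$ must be disjoint, so $\alpha$ and $\beta$ are these two cycles. The coefficient is again $1$.
\end{proof}

\subsection{Proof of the Basis Theorem}
For a finite group $G$ we have $\HH^1(\F G)\cong\bigoplus_g\Hom(C_G(g),\F)$, where $g$ runs over representatives of the conjugacy classes. A permutation with $a_k$ cycles of size $k$ has centralizer $\prod_kC_k\wr\Si_{a_k}$. It therefore contributes one dimension for each $k$ divisible by $p$ with $a_k\geq1$. If $p=2$, it contributes one more for each $k$ with $a_k\geq2$. Hence, as in \cite{BR},
\begin{equation}\label{EDim}
\dim\HH^1(\F\Si_n)=
\begin{cases}
\sum_{m\geq1}P(n-pm)&\text{if }p>2,\\
2\sum_{m\geq1}P(n-2m)&\text{if }p=2.
\end{cases}
\end{equation}
This is the number of pairs $(N,\nu)$ in the theorem, so it suffices to prove linear independence.

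For such a pair, choose a permutation $w_{N,\nu}$ of $\{\bar N+1,\dots,n\}$ of cycle type $\nu$, and put $g_{N,\nu}:=g_Nw_{N,\nu}$. For a derivation $D$, let $\phi_{N,\nu}(D)$ be the coefficient of $g_{N,\nu}$ in $D(c_{\bar N})c_{\bar N}^{-1}$. Since $g_{N,\nu}$ commutes with $c_{\bar N}$, the functional $\phi_{N,\nu}$ vanishes on inner derivations.

Suppose that $\phi_{N',\nu'}(K_\nu D_{f_N})\neq0$. By Lemma~\ref{LLead}, we can write $g_{N',\nu'}=vw$, where $v$ is conjugate to $w_{N,\nu}$, $w\in\Si_{\bar N'}$ and $|w|\leq N-1$. So $|g_{N',\nu'}|\leq|g_{N,\nu}|$.

Assume that equality holds. Then $|w|=N-1$ and $|vw|=|v|+|w|$. By (a), each orbit of $w$ lies in an orbit of $g_{N'}$, so $N\leq N'$. If moreover $N=N'$, then
$$|w_{N,\nu'}|=|v|=|g_Nw^{-1}|+|w_{N,\nu'}|.$$
This forces $w=g_N$, $v=w_{N,\nu'}$ and $\nu=\nu'$. By Lemma~\ref{LLead}, it also shows that $\phi_{N,\nu}(K_\nu D_{f_N})=1$.

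Order the pairs by increasing $|g_{N,\nu}|$, and then by decreasing $N$. The matrix $\big(\phi_{N',\nu'}(K_\nu D_{f_N})\big)$ is then unitriangular. \qed

\section{Wreath products of zigzag algebras}\label{SWreath}

In this section $e\geq2$, $d\geq1$ and $p\geq0$ are arbitrary.

\subsection{The zigzag algebra}
Let $J:=\{1,\dots,e-1\}$. For $e>2$, the {\em zigzag algebra} $\Zig$ is generated by orthogonal idempotents $\ze_j$ $(j\in J)$ and arrows $\za_{j,k}\in\ze_j\Zig\ze_k$ $(|j-k|=1)$ of degree $1$. Paths of length three vanish, and so do non-closed paths of length two. The closed paths of length two at $j$ are all equal to one element $\zc_j$. For $e=2$, we put $\Zig:=\F[\zc]/(\zc^2)$ with $\ze_1:=1$ and $\zc_1:=\zc$ of degree $2$.

The center of $\Zig$ has basis $1,\zc_1,\dots,\zc_{e-1}$. The homogeneous linear form sending every $\zc_j$ to $1$ is symmetrizing, so $\Zig^*\cong\Zig\langle-2\rangle$ as bimodules.

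Let $\de$ be the derivation of $\Zig$ which kills all $\ze_j$ and $\za_{j,j+1}$, and fixes all $\za_{j+1,j}$ and $\zc_j$. If $e=p=2$, there is also a derivation $\partial$ of degree $-2$ with $\partial(\zc)=1$.

\begin{Lemma}\label{LZig}
The space $\HH^1(\Zig)$ has basis $\{\de,\partial\}$ if $e=p=2$, and $\{\de\}$ otherwise.
\end{Lemma}
\begin{proof}
This is clear for $e=2$. Let $e>2$. A derivation killing the $\ze_j$ multiplies each $\za_{j,k}$ by a scalar $b_{j,k}$. The relations force $b_{j,j+1}+b_{j+1,j}$ to be independent of $j$. After subtracting an inner derivation we have $b_{j,j+1}=0$ for all $j$, which leaves a multiple of $\de$. Finally, $\de$ is not inner because it acts non-trivially on the center.
\end{proof}

\subsection{Twisted Hochschild cohomology}
Let $A:=\Zig^{\otimes d}$ and $W:=A\rtimes\Si_d$, with no super signs and with $\Si_d$ in degree $0$. We write $y[a]$ for an element or a derivation $y$ of $\Zig$ placed in the $a$th tensor factor. Let $\ell(g)$ be the number of cycles of $g\in\Si_d$. The next lemma follows the argument of \cite[\S3]{EO}.

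\begin{Lemma}\label{LSector}
For $g\in\Si_d$, we have $\HH^*(A,Ag)\cong\HH^*(\Zig)^{\otimes\ell(g)}\langle2d-2\ell(g)\rangle$.
\end{Lemma}
\begin{proof}
By the K\"unneth formula we may assume that $g$ is a $d$-cycle. As $(Ag)^*\cong Ag^{-1}\langle-2d\rangle$, we have
$$
\HH^i(A,Ag)\cong\HH_i(A,Ag^{-1})^*\langle2d\rangle,\qquad\HH^i(\Zig)\cong\HH_i(\Zig)^*\langle2\rangle.
$$
Let $Q$ be a graded projective bimodule resolution of $\Zig$. Computing $\HH_*(A,Ag^{-1})$ from $Q^{\otimes d}$ gives the complex $(Q\otimes_{\Zig}\dots\otimes_{\Zig}Q)\otimes_{\Zig\otimes\Zig^{\mathrm{op}}}\Zig$. The term in parentheses is again a projective bimodule resolution of $\Zig$. Hence $\HH_*(A,Ag^{-1})\cong\HH_*(\Zig)$.
\end{proof}

\begin{Corollary}\label{CZero}
Let $p=0$, and put
$$\zeta:=\prod_{m\geq1}(1-t^{2m-2}y^m)^{-1}(1-t^{2m}y^m)^{1-e}.$$
Then $\dim_t\Cen(W)$ and $\dim_t\HH^1(W)$ are the coefficients of $y^d$ in $\zeta$ and in $\zeta y/(1-t^2y)$, respectively. In particular, $\dim\Cen(W)=k(e,d)$ and $\dim\HH^1(W)=\sum_{j<d}k(e,j)$.
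\end{Corollary}
\begin{proof}
We have $\HH^*(W)=\big(\bigoplus_g\HH^*(A,Ag)\big)^{\Si_d}$. Each cycle of $g$ acts trivially on $\HH^*(A,Ag)$, and the centralizer of $g$ permutes the factors belonging to cycles of equal size, see \cite[\S3]{EO}. So the sum of the $\HH^*(W)$ over all $d\geq0$ is the graded symmetric algebra on $\bigoplus_{m\geq1}\HH^*(\Zig)\langle2m-2\rangle y^m$. Now use $\dim_t\Cen(\Zig)=1+(e-1)t^2$ and $\dim_t\HH^1(\Zig)=1$.
\end{proof}

\subsection{Derivations of non-positive degree}
The derivation $\sum_a\de[a]$ of $A$ extends to a derivation of $W$ killing $\Si_d$, which we again call $\de$. If $e=p=2$, we extend $\sum_a\partial[a]$ to a derivation $\partial$ of $W$ in the same way. For an additive character $\chi\in\Hom(\Si_d,\F)$, let $\theta_\chi$ be the derivation $yg\mapsto\chi(g)yg$, where $y\in A$ and $g\in\Si_d$.

\begin{Proposition}\label{PWreath}
\begin{enumerate}
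\item[{\rm (i)}] Unless $e=p=2$, we have $\HH^1(W)_{<0}=0$, and $\HH^1(W)_0$ is spanned by $\de$ and the $\theta_\chi$.
\item[{\rm (ii)}] If $e=p=2$, then $\HH^1(W)_{<0}$ is spanned by $\partial$, and the Lie algebra $\HH^1(W)_0$ is solvable.
\end{enumerate}
\end{Proposition}
\begin{proof}
Conjugating a derivation of $W$ by a unit does not change its class. So restriction to $A$ gives a graded map
$$
\operatorname{res}:\HH^1(W)\to\Big(\bigoplus_{g\in\Si_d}\HH^1(A,Ag)\Big)^{\Si_d}.
$$
A class of degree $m\leq0$ in its kernel is represented by a homogeneous derivation $D$ killing $A$. Then $D(g)g^{-1}$ commutes with $A$ for all $g\in\Si_d$. By Lemma~\ref{LSector}, the elements of $W$ of degree at most $0$ commuting with $A$ are scalars. Thus $D=0$ if $m<0$, and $D=\theta_\chi$ for some $\chi$ if $m=0$.

(i) By Lemmas~\ref{LZig} and \ref{LSector}, the part of $\bigoplus_g\HH^1(A,Ag)$ in degrees at most $0$ has basis $\de[1],\dots,\de[d]$. Its invariants are spanned by $\operatorname{res}\de$.

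(ii) Now the part in negative degrees has basis $\partial[1],\dots,\partial[d]$, which gives the first claim. Put $\mathfrak h:=\HH^1(W)_0$, and let $\mathfrak i\subseteq\mathfrak h$ be the image of $\F\de+\Cen(W)_2\,\partial$.

The derivation $\de$ acts on $W_{2m}$ as $m$, so it is central in $\mathfrak h$. For $D\in\mathfrak h$ and $z\in\Cen(W)_2$, we have $[D,z\partial]=D(z)\partial+z[D,\partial]$, and $[D,\partial]\in\F\partial$ in $\HH^1(W)$. Hence $\mathfrak i$ is an ideal. Moreover $\partial(z)\in\Cen(W)_0=\F$, and
$$[z\partial,z'\partial]=\big(\partial(z')z-\partial(z)z'\big)\partial.$$
So $[\mathfrak i,\mathfrak i]$ lies in the abelian subalgebra $\{z\partial\mid\partial(z)=0\}$, and $\mathfrak i$ is solvable. It remains to show that $\dim\mathfrak h/\mathfrak i\leq2$.

The kernel of $\operatorname{res}$ on $\mathfrak h$ has dimension at most $1$. In degree $0$, only the identity and the transpositions contribute to the target. We use the central elements
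$$
z_1:=\sum_a\zc[a],\qquad z_2:=\sum_{a<b}(\zc[a]+\zc[b])\,(a,b).
$$
The space $\HH^1(A)_0$ has basis $\{\zc[b]\partial[a]\}$, so its invariants are spanned by $\operatorname{res}\de$ and $\operatorname{res}(z_1\partial)$.

For $d\geq2$, the invariants coming from transpositions embed in $\HH^1(A,As_1)_0^{\Si_{d-2}}$. By Lemma~\ref{LSector} and the K\"unneth formula, $\HH^1(A,As_1)_0$ is the direct sum of the one-dimensional space $\HH^1(\Zig^{\otimes2},\Zig^{\otimes2}s_1)_0$ and the space with basis $(\zc[1]+\zc[2])s_1\partial[a]$, $3\leq a\leq d$. The invariants in the second summand are spanned by the corresponding component of $\operatorname{res}(z_2\partial)$. Thus $\operatorname{res}\mathfrak i$ has codimension at most $1$ in the degree $0$ part of the target, and $\dim\mathfrak h/\mathfrak i\leq2$.
\end{proof}

\section{The zigzag Schur algebra}\label{SSchur}

\subsection{The algebra $T$}
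We recall the definition in the form used in \cite{KM2,KW}. Let $\Zig_\Z$ be the zigzag algebra over $\Z$, regarded as a superalgebra with odd arrows. Let $E_{r,s}$ be the matrix units of size $d$. Let $S_\Z$ be the algebra of $\Si_d$-invariants in the super tensor power $M_d(\Zig_\Z)^{\otimes d}$. It has a basis of signed orbit sums of tensors of the elements $E_{r,s}\ze_j$, $E_{r,s}\za_{j,k}$ and $E_{r,s}\zc_j$, with no odd factor repeated. Multiply each orbit sum by $\prod_{r,s,j}m_{r,s,j}!$, where $m_{r,s,j}$ is the number of factors $E_{r,s}\zc_j$. The resulting elements span a graded subalgebra $T_\Z\subseteq S_\Z$.

The {\em zigzag Schur algebra} is $T:=\F\otimes T_\Z$. Let $\xi\in T_0$ be the idempotent given by the orbit sum of $E_{1,1}\otimes\dots\otimes E_{d,d}$.

\begin{Theorem}\label{TEK}{\rm \cite[Theorem 7.7]{EK1}, \cite[\S1, \S3.2]{EK2}}
\begin{enumerate}
\item[{\rm (i)}] The algebra $T$ is generated by $T_0$ and the images of certain (non-unital) graded algebra homomorphisms $\Zig\to T$.
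\item[{\rm (ii)}] We have $\xi T\xi\cong W$ as graded algebras. If $p=0$, then $T$ is graded Morita equivalent to $W$.
\item[{\rm (iii)}] A RoCK block of $H_n(q)$ of weight $d$ is graded Morita equivalent to $T$. Every block of weight $d$ is derived equivalent to $T$.
\end{enumerate}
\end{Theorem}

We identify $\xi T\xi$ with $W$. If $0<p\leq d$, then $T$ has more simple modules than $W$. However, $W$ still controls $T$ in the degrees which contain the generators.

\begin{Lemma}\label{LLow}
\begin{enumerate}
\item[{\rm (i)}] The natural map $T_0\to\End_{W_0}(T_0\xi)$ is bijective.
\item[{\rm (ii)}] If $m\leq2$, $x\in T_m$ and $\xi T_0\,x\,T_0\xi=0$, then $x=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $V:=\Zig^{\oplus d}$ be the space of column vectors, with standard vectors $v_1,\dots,v_d$. Acting on $v_1\otimes\dots\otimes v_d$ identifies $T_0\xi$ with $V_0^{\otimes d}$. The right action of $\xi T_0\xi$ becomes the action generated by $\Zig_0^{\otimes d}$ and the place permutations. Its commutant is $(M_d(\Zig_0)^{\otimes d})^{\Si_d}=T_0$. This proves (i).

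An orbit sum of degree $m\leq2$ involves at most one factor $E_{r,s}\zc_j$. So $T_\Z$ and $S_\Z$ agree in degree $m$. As $S_\Z$ is a direct summand of the $\Z$-module $M_d(\Zig_\Z)^{\otimes d}$, the space $T_m$ embeds in $M_d(\Zig)^{\otimes d}$. If $y\in T_m$ and $yT_0\xi=0$, then $y$ kills every $v_{i_1}\otimes\dots\otimes v_{i_d}$, so $y=0$. The same argument with row vectors shows that $\xi T_0y=0$ implies $y=0$. Applying these two facts in turn proves (ii).
\end{proof}

\subsection{Outer derivations of $T$}

\begin{Proposition}\label{PInj}
The map $\rho_\xi:\HH^1(T)\to\HH^1(W)$ is injective in degrees $m\leq0$.
\end{Proposition}
\begin{proof}
A class of degree $m\leq0$ in the kernel is represented by a homogeneous derivation $D$ vanishing on $W$. If $m<0$, then $D$ also vanishes on $T_0$. If $m=0$, Lemmas~\ref{LLow}(i) and \ref{LDouble} show that $D$ agrees on $T_0$ with $\ad y$, for some $y\in T_0$ with $y\xi=\xi y=0$. Since $\ad y$ vanishes on $W$, we may again assume that $D$ vanishes on both $W$ and $T_0$.

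Let $x\in T_1\cup T_2$. For all $y,y'\in T_0$ we have
$$\xi y\,D(x)\,y'\xi=D(\xi yxy'\xi)=0.$$
The degree of $D(x)$ is at most $2$, so $D(x)=0$ by Lemma~\ref{LLow}(ii). By Theorem~\ref{TEK}(i), $T$ is generated in degrees at most $2$. Hence $D=0$.
\end{proof}

\begin{Theorem}\label{TT}
The Lie algebra $\HH^1(T)$ is solvable. Unless $e=p=2$, we have $\HH^1(T)_{<0}=0$ and $\dim\HH^1(T)_0\leq1$.
\end{Theorem}
\begin{proof}
Suppose first that $e=p=2$. By Propositions~\ref{PInj} and \ref{PWreath}(ii), $\HH^1(T)_0$ is solvable, and $\HH^1(T)_{<0}$ is zero or spanned by the class of a derivation $D$ of degree $-2$. As $p=2$, the map $D^2$ is a derivation. It has degree $-4$, so its class is zero. Hence $(\ad D)^2=\ad(D^2)=0$ on $\HH^1(T)$, and Lemma~\ref{LSolv} applies.

In the remaining cases, Propositions~\ref{PInj} and \ref{PWreath}(i) give $\HH^1(T)_{<0}=0$. Let $D$ be a derivation of degree $0$, and write $\rho_\xi(D)=b\de+\theta_\chi$. We claim that $\chi=0$. We may assume that $d\geq2$. Then $\xi':=(E_{1,1}\ze_1)^{\otimes d}$ is an idempotent orthogonal to $\xi$, and we may assume that $D(\xi)=D(\xi')=0$.

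The right $W_0$-module $\xi'T_0\xi$ is spanned by one vector $v$. Let $\varepsilon:W_0\to\F$ be its character. Since $D(v)\in\F v$, the identity $D(vw)=D(v)w+vD(w)$ gives $\varepsilon(D(w))=0$ for all $w\in W_0$. Now $\de$ kills $W_0$ and $\varepsilon$ kills commutators. So $\chi(g)\varepsilon(g)=0$ for all $g\in\Si_d$, which proves the claim. Thus $\dim\HH^1(T)_0\leq1$, and Lemma~\ref{LSolv} applies again.
\end{proof}

\begin{Theorem}\label{TSmooth}
Let $e=p>2$. Then $\dim_t\HH^1(T)$ is the coefficient of $y^d$ in
$$
\frac{y}{1-t^2y}\prod_{m\geq1}(1-t^{2m-2}y^m)^{-1}(1-t^{2m}y^m)^{1-p},
$$
and $\dim\Out^0(T)=\dim\HH^1(T)=\sum_{j<d}k(p,j)$.
\end{Theorem}
\begin{proof}
Let $T_\Q:=\Q\otimes T_\Z$. By Theorem~\ref{TEK}(ii) and Corollary~\ref{CZero}, the stated coefficient is $\dim_t\HH^1(T_\Q)$, and $\dim\Cen(T_\Q)=k(p,d)$. The Hochschild complex of $T_\Z$ consists of graded free $\Z$-modules of finite rank. Therefore
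\begin{equation}\label{ESemi}
\dim\HH^1(T)_m\geq\dim\HH^1(T_\Q)_m\qquad(m\in\Z).
\end{equation}
By Theorems~\ref{TEK}(iii) and \ref{TDerived}, each block $B$ of $\F\Si_n$, of weight $w$ say, satisfies
$$\dim\HH^1(B)\geq\sum_{m=1}^wk(p,w-m).$$
Here $k(p,w-m)$ counts the partitions of $n-pm$ with the same $p$-core as $B$. Summing over all blocks gives $\dim\HH^1(\F\Si_n)\geq\sum_{m\geq1}P(n-pm)$. This is an equality by (\ref{EDim}). Taking $n=pd$, we conclude that (\ref{ESemi}) is an equality for all $m$.

A block of $\F\Si_n$ of weight $d$ has $k(p,d)$ ordinary irreducible characters, so $\dim\Cen(T)=k(p,d)=\dim\Cen(T_\Q)$. It follows that $\dim\Der(T)=\dim\Der(T_\Q)$. Let $\mathscr G$ be the automorphism group scheme of $T_\Z$. Its generic fiber is smooth, and fiber dimension is upper semicontinuous along the identity section. Hence
$$
\dim\Aut(T)\geq\dim\mathscr G_\Q=\dim\Der(T_\Q)=\dim\Der(T).
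$$
The reverse inequality always holds. Subtracting $\dim\Inn(T)$ gives $\dim\Out^0(T)=\dim\HH^1(T)$.
\end{proof}

\subsection{Proof of the Main Theorem}
By Theorems~\ref{TEK}(iii) and \ref{TDerived}, we have $\HH^1(B)\cong\HH^1(T)$ and $\Out^0(B)\cong\Out^0(T)$. So (i) follows from Theorem~\ref{TT}. Part (iii) follows from Theorem~\ref{TSmooth} and the criterion for smoothness in \S\ref{SSOut}.

For (ii), the gradings of $B$ and $T$ are not inner, by \S\ref{SSBlocks}. Theorem~\ref{TT} and Lemma~\ref{LOut} give $\Out^0(T)\cong U\rtimes\Gm$. Now apply Lemma~\ref{LUnique} to $B$. \qed

\begin{Corollary}
For $m\geq n$, the first Hochschild cohomology of the $q$-Schur algebra $S_q(m,n)$ is a solvable Lie algebra.
\end{Corollary}
\begin{proof}
The algebra $S:=S_q(m,n)$ has an idempotent $\eta$ such that $\eta S\eta\cong H_n(q)$ and $S=\End_{\eta S\eta}(S\eta)$. By Lemma~\ref{LDouble}, $\HH^1(S)$ embeds in $\HH^1(H_n(q))$. Blocks of weight $0$ are matrix algebras, so the latter is solvable by the Main Theorem.
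\end{proof}

\begin{Corollary}\label{CJames}
Exclude the case $e=p=2$, and let $B$ be a block of $H_n(q)$ of weight $d\geq1$. The basic algebra of $B$ admits a positive grading if and only if $d_{\la\mu}(1)=d^0_{\la\mu}(1)$ for all $\la,\mu$.
\end{Corollary}
\begin{proof}
Let $\La$ be the basic algebra with the KLR grading, so that its graded Cartan matrix is $(c_{\mu\nu}(t))$. If the decomposition numbers agree, then $(a_{\nu\mu}(t))$ in (\ref{EAdj}) is the identity matrix. Hence $c_{\mu\nu}(t)\in\de_{\mu\nu}+t\Z[t]$, and the grading of $\La$ is positive.

Conversely, suppose that $\La$ has some positive grading. By the Main Theorem and Lemma~\ref{LUnique}, it is equivalent to $s$ times the KLR grading for some $s\in\Q$. Refine the idempotents in this equivalence to primitive idempotents $\xi_\mu\in\La_0$. Then the KLR grading of the local algebra $\xi_\mu\La\xi_\mu$ becomes positive after multiplication by $s$. This algebra is non-zero in degree $2d$ by \S\ref{SSBlocks}, so $s>0$. Therefore
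$$\sum_\la d_{\la\mu}(t)^2=c_{\mu\mu}(t)\in1+t\Z[t],$$
and so $d_{\la\mu}(t)\in t\Z[t]$ for $\la\neq\mu$. By (\ref{EAdj}), for $\nu\neq\mu$ the polynomial $a_{\nu\mu}(t)$ also lies in $t\Z[t]$. It is invariant under $t\mapsto t^{-1}$, so it is zero.
\end{proof}

By Williamson's counterexamples to the James conjecture \cite{W}, there are thus blocks of symmetric groups with abelian defect groups whose basic algebras admit no positive grading.

\end{document}
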